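\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Wg}{\mathcal{W}_g}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title{The bounded travelling waves of the discrete Hirota equation,
and periodic waves of higher genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known periodic travelling waves of the discrete Hirota equation are
elliptic. We prove that every bounded travelling wave has finite genus,
and that a Pell equation decides which solutions of finite genus travel.
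In the defocusing regime we turn this criterion into explicit conditions
on the spectrum and find the largest genus allowed by a given velocity.
Periodic waves attain every genus up to this bound.
In the focusing regime, periodic travelling waves of every genus exist at
every nonzero velocity.
In the continuum limit, the defocusing bound reduces to the genus two of
the continuous Hirota equation.
\end{abstract}

\noindent\textit{PACS} 02.30.Ik, 05.45.Yv.

\tableofcontents

\section{Introduction}

The discrete Hirota equation \cite{PL}
\begin{equation}
iU_{n,t}+\tfrac12\left[\nu(U_{n+1}+U_{n-1})+i\mu(U_{n+1}-U_{n-1})\right]
(1+\delta|U_n|^2)-\nu U_n=0,
\label{dH}
\end{equation}
with real constants $\delta\ne0$ and $(\mu,\nu)\ne(0,0)$,
is an integrable lattice version of the higher order nonlinear
Schr\"odinger equation \cite{Hirota}
\begin{equation}
iu_t+c_1(u_{xx}+2\sigma|u|^2u)+ic_2(u_{xxx}+6\sigma|u|^2u_x)=0,
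\qquad \sigma=\sgn\delta .
\label{cH}
\end{equation}
We call \emph{focusing} the regime $\delta>0$, and \emph{defocusing} the
regime $\delta<0$, $1+\delta|U_n|^2>0$.
On a lattice of step $h$, the travelling waves are the solutions
\begin{equation}
U_n=f(X-ct)\,e^{i(KX-\omega t)},\qquad X=nh,\quad c\ne0,
\label{tw}
\end{equation}
and such a wave is periodic if $f$ can be chosen periodic.
The profile $f$ obeys an equation with advanced and delayed arguments,
so nothing limits in advance its number of arbitrary constants.

Solitary waves of (\ref{dH}) were given by Narita \cite{Narita}.
Conte and Chow \cite{CC} found a particular family of elliptic waves.
They showed that the general travelling wave of (\ref{cH}) has genus two,
and they proposed to restore the missing constants in their solution and
to carry the result over to the lattice.
Elliptic waves have since been studied further, see e.g.~\cite{CP}.
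The largest family known to us is that of Barashenkov and Smuts \cite{BS}.
The waves of \cite{CC,BS} have genus at most one (Appendix B).
Solutions of arbitrary genus are also known \cite{MEKL,Vek,GHMT,GHMT2},
but their phases move in general with different velocities.
The profile equation itself has been analysed at small amplitude by
normal forms \cite{PR}.

Our aim is to determine \emph{all} the bounded travelling waves, with no
assumption of periodicity, decay, smallness or analytic form. Put
\begin{equation}
c_*=h\sqrt{\mu^2+\nu^2},\qquad
\beta=\frac1\pi\left(\sqrt{\frac{c_*^2}{c^2}-1}-\arccos\frac{|c|}{c_*}\right)
\quad\hbox{if } |c|<c_*,
\label{beta}
\end{equation}
and $\beta=0$ if $|c|\ge c_*$. The results are the following.
\begin{description}
\item (a) Every bounded travelling wave has a finite genus $g$.
A bounded solution of finite genus travels if and only if its spectral
curve admits a solution of a Pell equation (Theorem \ref{th1}).
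\item (b) In the defocusing regime this criterion is explicit, and it
implies $g\le2\lceil\beta\rceil$. For $|c|\ge c_*$ only plane waves exist
(Theorem \ref{th2}).
\item (c) At each velocity $c\ne0$, periodic travelling waves exist for
every genus $1\le g\le2\lceil\beta\rceil$ in the defocusing regime, and
for every genus $g\ge1$ in the focusing regime (Theorem \ref{th3}).
\end{description}

Several ideas are borrowed.
Finiteness of the genus is deduced from the behaviour of a monodromy
matrix at its essential singularities, as Hitchin \cite{Hitchin} did for
harmonic tori.
The closest lattice result is due to Remling \cite{Remling}, who proved
that the fixed points of Toda maps are of finite gap type.
His setting is self-adjoint, whereas our estimate also covers the focusing
regime.
Pell equations and harmonic measures are the classical tools for spatial
periodicity, and Schur's algorithm is the classical tool for the
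defocusing spectral problem \cite{Simon}.
Small gaps were used in \cite{DKV} to build time-periodic waves of the
Toda lattice.

We work in a normalized form. With $\nu+i\mu=(c_*/h)e^{i\alpha}$, the
well known change of variables
$q_n(\tau)=\sqrt{|\delta|}\,U_ne^{i(\alpha n+\nu t)}$, $\tau=c_*t/(2h)$,
maps (\ref{dH}) to the Ablowitz-Ladik equation \cite{AL}
\begin{equation}
i\dot q_n+(1+\sigma|q_n|^2)(q_{n+1}+q_{n-1})=0,
\label{AL}
\end{equation}
and (\ref{tw}) becomes equivalent to
\begin{equation}
q_{n+1}(\tau+T)=e^{i\phi}q_n(\tau),\qquad T=\frac{c_*}{2c},
\label{TW}
\end{equation}
for some real $\phi$.
A solution is \emph{bounded} if $\sup_{n,\tau}|q_n(\tau)|<\infty$.
The factor $1+\sigma|q_n|^2$ obeys a linear homogeneous equation in $\tau$.
If it vanishes at one point of a travelling wave, it therefore vanishes
everywhere, and $q_n=q_0e^{in\phi}$ is constant in time.
We discard this case and $q\equiv0$, and assume throughout that
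$1+\sigma|q_n|^2\ne0$.

\section{A discrete pulse on a background}
\label{secPulse}

We start with an elementary example. Conte and Chow noted a pulse of the
defocusing equation (\ref{cH}) for which they knew no lattice analogue.
For $\sigma=-1$ and $-1<Y<1$, the substitution
\begin{equation}
q_n=i^n\left[\sqrt{1-Y^2}\;w(\xi)+iY\right],\qquad \xi=n-\tau/T,\quad
w\hbox{ real},
\label{pulse1}
\end{equation}
reduces (\ref{AL}) to $w'=T(1-Y^2)(1-w^2)\,[w(\xi+1)-w(\xi-1)]$.
This is the profile equation of the discrete modified Korteweg-de Vries
equation, whose solitons on a background are known \cite{SC}.
For $k>0$ and $a>1/2$ one obtains
\begin{equation}
\left\lbrace
\begin{aligned}
&w=\frac{(1-b^2)\sinh k\,\sinh ka}{\cosh k\xi+\cosh ka}-b,\qquad
b=\tanh\frac k2\,\coth ka,\\
&c=c_*(1-Y^2)(1-b^2)\frac{\sinh k}{k},\qquad\hbox{arbitrary}=(a,k,Y).
\end{aligned}
\right.
\label{pulse2}
\end{equation}
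Indeed, $\Delta(\xi)=\cosh k\xi+\cosh ka$ satisfies
$\Delta(\xi+1)-\Delta(\xi-1)=2\sinh k\sinh k\xi$ and
$(1-b^2)\Delta(\xi+1)\Delta(\xi-1)=(1-w^2)\Delta(\xi)^2$,
and these two identities give the profile equation.
The continuum limit is taken in Section \ref{secCont}.

\section{The general travelling wave}

\subsection{Polynomial Lax matrices}

With $r_n=-\sigma\bar q_n$, equation (\ref{AL}) is the compatibility
condition of $\Psi_{n+1}=L_n\Psi_n$ and $\dot\Psi_n=V_n\Psi_n$, where
\cite{MEKL,GHMT}
\[
L_n=\mat{z}{q_n}{zr_n}{1},\qquad
V_n=i\mat{z-q_nr_{n-1}}{q_n-q_{n-1}/z}{zr_{n-1}-r_n}{q_{n-1}r_n-1/z}.
\]
We normalize $\Psi_0(0)=1$. Then $\Psi_n(\tau)$ is holomorphic in
$z\in\C^*=\C\setminus\{0\}$, and
\begin{equation}
\det\Psi_N(T)=Cz^Ne^{iT(z-1/z)},
\label{det}
\end{equation}
where $C\ne0$ depends on $(N,T)$ but not on $z$. The involution
\[
W^\sharp(z)=S\,\overline{W(1/\bar z)}\,S^{-1},\qquad S=\mat{0}{1}{-\sigma}{0},
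\]
satisfies $L_n^\sharp=L_n/z$ and $V_n^\sharp=V_n$.
It therefore acts on the solutions of
\begin{equation}
W_{n+1}L_n=L_nW_n,\qquad \dot W_n=[V_n,W_n],\qquad
W_n=\mat{G_n}{F_n}{H_n}{-G_n}.
\label{Lax}
\end{equation}
These are the matrices $\Psi_n(\tau)W_0(0)\Psi_n(\tau)^{-1}$, and
$R=G_n^2+F_nH_n$ does not depend on $(n,\tau)$.
Three entries of the first equation (\ref{Lax}) read
\begin{equation}
\left\lbrace
\begin{aligned}
&F_{n+1}-zF_n=-q_n(G_n+G_{n+1}),\\
&zH_{n+1}-H_n=zr_n(G_n+G_{n+1}),\\
&G_{n+1}-G_n=q_nH_{n+1}-zr_nF_n .
\end{aligned}
\right.
\label{entries}
\end{equation}
We only consider $W_n$ holomorphic on $\C^*$, and call it \emph{bounded}
if at each time it is bounded in $n$ for all $z$ outside a discrete subset
of $\C^*$.

For $g\ge0$ write $F^*(z)=z^{g+1}\overline{F(1/\bar z)}$.
Let $\Wg$ be the set of traceless polynomial matrices $W$ which vanish at
no point of $\C$ and satisfy
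\begin{equation}
G=G^*,\qquad G(0)\ne0,\qquad \deg F\le g,\qquad H=\sigma F^* .
\label{class}
\end{equation}
The first and last conditions mean $z^{g+1}W^\sharp=-W$.
For such a matrix, $R$ has degree $2g+2$, and
\begin{equation}
R/z^{g+1}=|G|^2+\sigma|F|^2\qquad\hbox{on } |z|=1 .
\label{circle}
\end{equation}
A bounded solution $q$ has \emph{genus} $g$ if (\ref{Lax}) has a bounded
solution with values in $\Wg$, called its \emph{Lax matrix}.
Its spectral curve is $y^2=R(z)$. Multiple roots of $R$ are allowed.

The number $G_n(0)$ is independent of $n$ by (\ref{entries}), and of
$\tau$ because its square is $R(0)$. The extreme coefficients of the first
line of (\ref{entries}) then give
\begin{equation}
q_n=\frac{\hbox{coefficient of $z^g$ in }F_n}{2\,\overline{G(0)}},\qquad
q_{n-1}=-\frac{F_n(0)}{2G(0)} .
\label{recover}
\end{equation}
Thus $\dot W_0=[V_0,W_0]$ is a closed finite system of ordinary
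differential equations. For its integration by theta functions when the
curve is nonsingular, see \cite{MEKL,GHMT,GHMT2}.
By (\ref{recover}), a solution of genus zero is a plane wave.

Our main tool is the following estimate.

\begin{lemma}\label{lem1}
Let $|q_n|\le Q$, and let $W_n$ be a bounded solution of the first
equation (\ref{Lax}).
\begin{description}
\item (i) In the neighbourhoods of $0$ and $\infty$ defined by
$16Q^2|z|<(1-|z|)^2$,
\[
\tfrac23|R|\le|G_n|^2\le\tfrac43|R|,\qquad
|F_n|\le\frac{3Q\,|G_n|}{\bigl|1-|z|\bigr|},\qquad
|H_n|\le\frac{3Q\,|z|\,|G_n|}{\bigl|1-|z|\bigr|}.
\]
\item (ii) Let $W_n'$ be a second bounded solution. If $W_0$ and $W'_0$
are polynomial and $W_0$ has no zero, then $W'_0$ is $W_0$ times a scalar
polynomial.
\item (iii) If $W_n(\tau)$ is a bounded solution of both equations
(\ref{Lax}) and $W_0(0)\in\Wg$, then every $W_n(\tau)$ belongs to $\Wg$.
\end{description}
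\end{lemma}

\begin{proof}
(i) By continuity we may fix a $z$ at which $W_n$ is bounded.
With $\|\cdot\|$ the supremum over $n$, the first two lines of
(\ref{entries}) give
\[
\bigl|1-|z|\bigr|\,\|F\|\le2Q\|G\|,\qquad
\bigl|1-|z|\bigr|\,\|H\|\le2Q|z|\,\|G\| .
\]
Hence $|R-G_n^2|=|F_nH_n|\le\|G\|^2/4$.
This yields $\|G\|^2\le\frac43|R|$, then $|G_n|^2\ge\frac23|R|$, and so
$\|G\|\le\sqrt2\,|G_n|$. The bounds on $F_n$ and $H_n$ follow.

(ii) The bounded solution $G_0W'_n-G'_0W_n$ has zero diagonal at $n=0$, so
it vanishes by (i). Also $G_0\not\equiv0$ by (i).
The rational factor $G'_0/G_0$ has no pole, because $W_0$ has no zero.

(iii) By (i), the functions $G_n$, $F_n$, $H_n/z$ are bounded at $0$, and
$G_n$, $zF_n$, $H_n$ are $O(z^{g+1})$ at $\infty$. They are therefore
polynomials of the required degrees, and $G_n(0)^2=R(0)\ne0$.
The absence of zeros in $\C^*$ and the relation $z^{g+1}W^\sharp=-W$ are
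propagated by (\ref{Lax}).
\end{proof}

By (ii), the Lax matrix is unique up to a real factor, so the genus is well
defined. Near $0$ and near $\infty$, we denote by $y$ the branch of
$\sqrt R$ for which $y/G\to1$.
The next statement, proved in Appendix A, tells which matrices occur.

\begin{proposition}\label{prop}
Let $W\in\Wg$. If $\sigma=1$, then $W$ is the value $W_0(0)$ of the Lax
matrix of exactly one bounded solution.
If $\sigma=-1$, then $W$ belongs in this way to a solution with $|q_n|<1$,
again unique, if and only if
\begin{equation}
\left\lbrace
\begin{aligned}
&R\ne0\ \hbox{ and }\ \re(G/y)>0\ \hbox{ in } |z|<1,\\
&R/z^{g+1}>0\ \hbox{ somewhere on } |z|=1 .
\end{aligned}
\right.
\label{positive}
\end{equation}
\end{proposition}

\subsection{The classification}

Given an integer $N$ and a real $T$, we say that the curve satisfies
$\mathrm P(N,T)$ if there exist functions $A,B$, holomorphic on $\C^*$,
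such that
\begin{equation}
\left\lbrace
\begin{aligned}
&A^2-RB^2=z^N,\\
&A+yB=z^Ne^{iT(z+1/z)/2}\,u(z)\quad\hbox{near $0$ and near $\infty$},
\end{aligned}
\right.
\label{Pell}
\end{equation}
where $u$ is holomorphic and nonzero at $0$ and at $\infty$.

\begin{theorem}\label{th1}
(a) Every bounded travelling wave has finite genus.

(b) A bounded solution of finite genus satisfies
$q_{n+N}(\tau+T)=e^{i\phi}q_n(\tau)$ for some real $\phi$ if and only if
its curve satisfies $\mathrm P(N,T)$. In that case
$e^{-i\phi}=u(0)u(\infty)$.
\end{theorem}

With Proposition \ref{prop}, this gives a bijection.
The bounded focusing waves of velocity $c$ correspond to the matrices of
$\bigcup_g\Wg$, taken up to a real factor, which satisfy
$\mathrm P(1,c_*/(2c))$.
The defocusing waves correspond to those which also satisfy
(\ref{positive}).

\begin{proof}
Put $D=\diag(e^{i\phi/2},e^{-i\phi/2})$.

(a) By (\ref{TW}), the shift $(n,\tau)\to(n+1,\tau+T)$ conjugates $L_n$
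and $V_n$ by $D$. Hence the monodromy matrix
\[
M_n(\tau)=D^{-1}\Psi_{n+1}(\tau+T)\Psi_n(\tau)^{-1}
\]
solves the two equations (\ref{Lax}). It is bounded in $n$ for each $z$,
by Gronwall's inequality.
Its determinant at $(0,0)$ is (\ref{det}) with $N=1$, which has no
holomorphic square root on $\C^*$.
So the traceless part $M^\circ$ of $M_0(0)$ is not identically zero.

By Lemma \ref{lem1}(i), the ratios $M^\circ_{12}/M^\circ_{11}$ and
$M^\circ_{21}/M^\circ_{11}$, which are meromorphic on $\C^*$, are bounded
near $0$ and $\infty$. They are therefore rational. The first vanishes at
$\infty$ and the second at $0$.
Let $G$ be their least common denominator, and $g+1$ its degree.
Then $M^\circ$ is a holomorphic scalar multiple of a polynomial matrix $W$
without zeros, with $G(0)\ne0$, $\deg F\le g$, $\deg H\le g+1$, $H(0)=0$.
The matrix $W$ generates a bounded solution of (\ref{Lax}), and so does the
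polynomial matrix $-z^{g+1}W^\sharp$.
By Lemma \ref{lem1}(ii) and a comparison of degrees, these two differ by a
constant factor. It has modulus one, and is removed by rescaling $W$.
Lemma \ref{lem1}(iii) now shows that $q$ has genus $g$.
The value $g=-1$ does not occur, since the same argument would give
$F_n\equiv0$ and then $q\equiv0$.

(b) Near $0$ and $\infty$ one has $W_nP_n=P_n\diag(y,-y)$, with
\begin{equation}
P_n(\tau)=\mat{1}{-F_n/(G_n+y)}{H_n/(G_n+y)}{1}.
\label{P}
\end{equation}
By (\ref{class}) and (\ref{recover}), the pair $(P_{12},P_{21})$ equals
\[
\begin{array}{ll}
\bigl(q_{n-1}+O(z),\ -r_nz+O(z^2)\bigr)&\hbox{at }0,\\[2pt]
\bigl(-q_n/z+O(z^{-2}),\ r_{n-1}+O(z^{-1})\bigr)&\hbox{at }\infty .
\end{array}
\]
By (\ref{Lax}), the matrices $P_{n+1}^{-1}L_nP_n$ and
$P_n^{-1}(V_nP_n-\dot P_n)$ are diagonal.
Since $P_n$ has unit diagonal, they are the diagonal parts of $L_nP_n$ and
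of $V_nP_n$. Write them as $\Lambda'\diag(z,1)$ and
$i\Lambda''+i\diag(z,-1/z)$.
Then $\Lambda',\Lambda''$ are holomorphic at $0$ and $\infty$, and, with
$J_n=q_{n-1}r_n-q_nr_{n-1}$,
\[
\begin{array}{ll}
\Lambda'(0)=\diag(1-q_nr_n,1),&\Lambda''(0)=\diag(J_n,0),\\[2pt]
\Lambda'(\infty)=\diag(1,1-q_nr_n),\quad&\Lambda''(\infty)=\diag(0,J_n).
\end{array}
\]
Integrating from $(0,0)$ to $(N,T)$, we get
\begin{equation}
\Psi_N(T)=P_N(T)\,\Lambda\,\diag(z^Ne^{iTz},e^{-iT/z})\,P_0(0)^{-1},
\label{factor}
\end{equation}
where $\Lambda$ is diagonal and holomorphic at both points,
$\Lambda(0)=\diag(C,1)$, $\Lambda(\infty)=\diag(1,C)$, and $C$ is the
constant in (\ref{det}).

Suppose that $q$ has the stated invariance, and write $W=W_0(0)$.
By uniqueness of the Lax matrix, $W_N(T)=DWD^{-1}$.
So $D^{-1}\Psi_N(T)$ commutes with $W$. As $W$ is nowhere scalar,
\[
C^{-1/2}e^{-iT(z-1/z)/2}D^{-1}\Psi_N(T)=A+BW
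\]
with $A,B$ holomorphic on $\C^*$.
The determinant gives the first line of (\ref{Pell}).
Since $P_N(T)=DP_0(0)D^{-1}$, formula (\ref{factor}) gives the second
line, with $u=C^{-1/2}e^{-i\phi/2}\Lambda_{11}$.

Conversely, assume (\ref{Pell}). The matrix
\[
\tilde D=e^{-iT(z-1/z)/2}\,\Psi_N(T)(A+BW)^{-1}
\]
is holomorphic on $\C^*$. Near $0$ and $\infty$ it equals
$P_N(T)\Lambda\diag(1/u,u)P_0(0)^{-1}$.
It is therefore constant. It is upper triangular at $0$ and lower
triangular at $\infty$, so $\tilde D=\diag(1/u(\infty),u(0))$.
From $W_N(T)=\tilde DW\tilde D^{-1}$ and (\ref{recover}) we obtain
$q_N(T)=q_0(0)/(u(0)u(\infty))$.
The same holds with any other origin $(n,\tau)$, because (\ref{Pell})
does not involve the origin.
Finally $|u(0)u(\infty)|=1$, because $0<\sup|q|<\infty$.
\end{proof}

\section{Travelling waves in the defocusing case}

Let $\sigma=-1$ and let $q$ be a solution of genus $g$ with $|q_n|<1$.
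The roots of $R$ are symmetric under $z\to1/\bar z$, so by
(\ref{positive}) they all lie on the unit circle.
At a root $\zeta$ one has $|G|=|F|=|H|$ by (\ref{circle}), hence $G\ne0$.
A function with positive real part is $O((1-|z|)^{-1})$, so $\zeta$ is at
most double. At a double root, positivity forces
$G/y\sim a(\zeta+z)/(\zeta-z)$ with $a>0$, and therefore $R/z^{g+1}<0$ at
the neighbouring points of the circle.

The spectrum $\Sigma=\{|z|=1:\ R/z^{g+1}\ge0\}$ thus consists of $N_b\ge1$
disjoint arcs $E_j$, the bands, whose ends are the simple roots, and of
$N_p$ isolated points $\zeta_l$, the double roots, which represent dark
solitons. One has
\[
g+1=N_b+N_p .
\]
Let $\mathcal D$ be the complement of the bands in the Riemann sphere,
$\omega_j(z)$ the harmonic measure of $E_j$ in $\mathcal D$, and
$\Gamma(z,\zeta)\sim-\log|z-\zeta|$ the Green function of $\mathcal D$.
Both are extended to the bands by continuity. Put
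\[
p(\theta)=\frac{1-2T\sin\theta}{2\pi}
=\frac1{2\pi}\left(1-\frac{c_*}{c}\sin\theta\right).
\]
The integral of $p$ over a period is $1$, and that of its negative part is
the number $\beta$ of (\ref{beta}).

\begin{theorem}\label{th2}
(a) A defocusing solution of finite genus is a travelling wave of velocity
$c$ if and only if, for all $j$ and $l$,
\begin{equation}
m_j:=\int_0^{2\pi}\omega_j(e^{i\theta})\,p(\theta)\,d\theta\in\Z,\qquad
\int_0^{2\pi}\Gamma(\zeta_l,e^{i\theta})\,p(\theta)\,d\theta=0 .
\label{quant}
\end{equation}
(b) Every defocusing travelling wave has $N_p\le2$ and
$g\le2\lceil\beta\rceil$. If $|c|\ge c_*$, it is a plane wave.
\end{theorem}

\begin{proof}
(a) Let $\rho_0(z)=ze^{iT(z+1/z)}$. Let $v_0$ be $-\log|\rho_0|$ inside
the circle and $+\log|\rho_0|$ outside.
It vanishes on the circle, and its Laplacian on $\C^*$ is the measure
$4\pi p\,d\theta$. Therefore
\[
v(z)=v_0(z)+2\int_0^{2\pi}\Gamma(z,e^{i\theta})\,p(\theta)\,d\theta
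\]
is the unique continuous function on $\C^*$ which is harmonic off the
bands, vanishes on them, and differs from $v_0$ by a bounded function.
It satisfies $v(1/\bar z)=v(z)$, and its flux through a loop around $E_j$
is $4\pi m_j$. The second condition (\ref{quant}) says $v(\zeta_l)=0$.

Continue $y$ from $0$ to a single-valued function $\hat y$ on
$\mathcal D$. The ratio $G/\hat y$ is imaginary in the gaps of the circle.
By reflection it tends to $-1$ at $\infty$, so $\hat y=-y$ there.

Assume $\mathrm P(1,T)$, and put $\lambda=A+\hat yB$, $\rho=\lambda^2/z$.
These functions have no zero in $\mathcal D\cap\C^*$.
One has $\rho=u^2\rho_0$ near $0$, $\rho=1/(u^2\rho_0)$ near $\infty$, and
$\rho=1$ at the roots of $R$.
The values on the two sides of a band satisfy $\rho_+\rho_-=1$.
The quotient $\eta(z)=\rho(z)/\overline{\rho(1/\bar z)}$ is holomorphic
and nonzero on all of $\mathcal D$, and $\eta_+\eta_-=1$.
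So $\eta+1/\eta$ is holomorphic on the sphere and $\eta$ is constant.
Its value at the end of a band is $1$. Hence
\begin{equation}
\rho(z)=\overline{\rho(1/\bar z)} .
\label{rhosym}
\end{equation}
It follows that $|\rho_\pm|=1$, and so $-\log|\rho|=v$.
Thus $v(\zeta_l)=0$, and $-m_j$ is the winding number of $\lambda$ around
$E_j$, an integer.

Conversely, assume (\ref{quant}). All the fluxes of $(\log|z|-v)/2$ are
multiples of $2\pi$, so this function is $\log|\lambda|$ for some
$\lambda$ holomorphic on $\mathcal D\cap\C^*$.
Choose the phase of $\lambda$ so that $\rho=\lambda^2/z$ is positive at one
point of a gap. Then (\ref{rhosym}) holds, and $\rho$ is real in the gaps.
By reflection, in the variable $\sqrt{z-e}$ near an end $e$, the function
$\lambda$ is continuous up to each side of the bands.
Along the inner side of $E_j$, $\arg\rho$ varies by $2\pi m_j$.
Hence $\rho>0$ in every gap, and $\rho=1$ at all the roots of $R$.
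On a band $\rho_+\rho_-=1$, and the value at its ends shows that
$\lambda_+\lambda_-=z$. The functions
\[
A=\frac{\lambda+z/\lambda}{2},\qquad B=\frac{\lambda-z/\lambda}{2\hat y}
\]
then have no jump, and their singularities at the roots of $R$ are
removable. Since $v-v_0$ is bounded, they satisfy (\ref{Pell}) with $N=1$.
Theorem \ref{th1} concludes.

(b) The genus is finite by Theorem \ref{th1}.
Since $\sum_j\omega_j=1$, we have $\sum_jm_j=1$.
If $|c|\ge c_*$, then $p>0$ almost everywhere, and all the integrals in
(\ref{quant}) are positive. So $N_b=1$, $N_p=0$ and $g=0$.

Let now $|c|<c_*$. Let $y_0^2$ be the monic polynomial whose roots are the
$2N_b$ ends of the bands. The function $z^2y_0\,\rho'/\rho$ has no jump, is
bounded at these ends and at $0$, and is $O(z^{N_b+2})$ at $\infty$.
It is thus a nonzero polynomial of degree at most $N_b+2$.
The complement of $\Sigma$ in the circle consists of $N_b+N_p$ open arcs.
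On each of them $\rho$ is real and equals $1$ at both ends, so Rolle's
theorem gives a root of the polynomial.
Rolle's theorem applied to $\arg\rho$ gives one more root inside each of
the $N_0$ bands with $m_j=0$. Hence
\[
N_p+N_0\le2 .
\]
Let $m_-$ be the sum of the $|m_j|$ with $m_j<0$, and $\omega_-$ the sum of
the corresponding $\omega_j$. We claim that
$m_-=-\int\omega_-\,p\,d\theta<\beta$.
This is clear if no $m_j$ is negative.
Otherwise, since some $m_j$ is positive, one has $0<\omega_-<1$ in the
gaps and $0\le\omega_-\le1$ everywhere, which gives the strict inequality.
So $m_-\le\lceil\beta\rceil-1$. Finally
\[
g+1=N_b+N_p\le\sum_j|m_j|+N_0+N_p\le(1+2m_-)+2\le2\lceil\beta\rceil+1 .
\qedhere
\]
\end{proof}

\textit{Remark}. With $x=\sqrt{c_*^2/c^2-1}$ one has
$\pi\beta=x-\arctan x$. The bound therefore changes when $\tan x=x$, that
is, when $|c|/c_*$ crosses a local maximum of $|\sin x/x|$.
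In particular it equals two for $0.2172\ldots\le|c|/c_*<1$.

\section{Periodic waves of higher genus}

\begin{theorem}\label{th3}
Let $c\ne0$ and $g\ge1$.

(a) In the defocusing regime, a periodic travelling wave of velocity $c$
and genus $g$ exists if and only if $g\le2\lceil\beta\rceil$.

(b) In the focusing regime, for every sufficiently large integer $N$ there
is a travelling wave of velocity $c$, genus $g$ and period $Nh$.

In both cases the spectral curve can be taken nonsingular.
\end{theorem}

The necessity in (a) is Theorem \ref{th2}.
If (\ref{TW}) holds and $q_{n+N}=e^{i\gamma}q_n$, the profile can be chosen
of period $Nh$. So it is enough to find curves which carry a solution and
satisfy both $\mathrm P(1,T)$ and $\mathrm P(N,0)$.
We obtain them by opening $g+1$ small cuts at roots of the linear
dispersion relation
\begin{equation}
\rho_0(z)=ze^{iT(z+1/z)}=e^{i\phi}.
\label{disp}
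\end{equation}

\subsection{Curves with small cuts}

Fix distinct points $z_0^0,\dots,z_g^0$ of $\C^*$, permuted by
$z\to1/\bar z$, and write this permutation as $j\to j'$.
Surround them by small disjoint closed discs $D_j\subset\C^*$, permuted in
the same way. For complex $(z_j,s_j)$ close to $(z_j^0,0)$, put
\begin{equation}
y_j^2=(z-z_j)^2+4s_jz_jz,\qquad
R=\prod_{j=0}^g\left(-\frac{y_j^2}{z_j}\right)
=z^{g+1}\prod_{j=0}^g\left(2-\frac z{z_j}-\frac{z_j}z-4s_j\right).
\label{Rsmall}
\end{equation}
Outside $D_j$, $y_j$ is the branch close to $z-z_j$.
The roots of $R$ are simple when no $s_j$ vanishes.
We call the parameters \emph{real} if $z_{j'}=1/\bar z_j$ and
$s_{j'}=\bar s_j$.

\begin{lemma}\label{lem2}
Let the parameters be real, with all $s_j\ne0$. Then (\ref{Rsmall}) is the
curve of a defocusing solution if $j'=j$ and $s_j>0$ for all $j$.
It is the curve of a bounded focusing solution if $s_j<0$ whenever $j'=j$.
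\end{lemma}

\begin{proof}
We look for $G=G^*$ with $G(0)^2=R(0)$ and
$\sigma(R-G^2)/z^{g+1}\ge0$ on the circle.
The last expression is then a trigonometric polynomial of degree at most
$g$. By the Fej\'er-Riesz theorem it equals $|F|^2$ with $\deg F\le g$.
The resulting matrix has no zero because $R$ has simple roots, so it
belongs to $\Wg$.

In the first case take $G^2=\prod_j(-(z-z_j)^2/z_j)$.
With $z=e^{i\theta}$ and $z_j=e^{i\theta_j}$, the last factors in
(\ref{Rsmall}) are $4\sin^2\frac{\theta-\theta_j}2-4s_j$.
Each is negative on one small gap, and these gaps are disjoint.
This gives the inequality.
Moreover $G/y=\prod_j(z-z_j)/y_j$. The argument of the $j$-th factor is
bounded and harmonic in the unit disc, with boundary values $\pm\pi/2$ on
the $j$-th gap and $0$ elsewhere. Hence (\ref{positive}) holds.

In the second case $R/z^{g+1}>0$ on the circle, so $R=\Pi\,\Pi^*$ for a
polynomial $\Pi$. Adjust its phase so that $\Pi(0)/\Pi^*(0)=a^2$ with
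$a>0$, and take $G=(\Pi+\Pi^*)/(a+1/a)$.
Then $G(0)^2=R(0)$, and $|G|\le|\Pi|$ on the circle.
In both cases Proposition \ref{prop} provides the solution.
\end{proof}

\begin{lemma}\label{lem3}
Let $\Phi$ be holomorphic near $\bigcup_jD_j$. There are unique constants
$\kappa_j[\Phi]$ and a unique function $\chi$, holomorphic on the closed
exterior of the discs including $\infty$, such that
$\chi(0)+\chi(\infty)=0$ and
\begin{equation}
\Phi+\chi-\kappa_j=y_j\psi_j\quad\hbox{on }\partial D_j,\qquad
\psi_j\hbox{ holomorphic on }D_j .
\label{chi}
\end{equation}
They are linear in $\Phi$ and holomorphic in the parameters. With
$\partial=z\,d/dz$,
\begin{equation}
\kappa_j[\Phi]=\Phi(z_j)-s_j\,\partial^2\Phi(z_j)
+\sum_{l\ne j}s_l\,\partial\Phi(z_l)\frac{z_j+z_l}{z_j-z_l}+O(|s|^2).
\label{kappa}
\end{equation}
\end{lemma}

\begin{proof}
Put $\tilde y=\prod_jy_j$. By Cauchy's formula, for a function $\chi$ with
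$\chi/\tilde y\to0$ at $\infty$, condition (\ref{chi}) is equivalent to
\[
\chi(z)=\frac{\tilde y(z)}{2\pi i}\sum_j\oint_{\partial D_j}
\frac{\Phi(\zeta)-\kappa_j}{\tilde y(\zeta)\,(\zeta-z)}\,d\zeta .
\]
The right side is $O(z^g)$. Regularity at $\infty$ and the normalization
are thus $g+1$ linear equations for the $\kappa_j$.
At $s=0$, $-\chi$ is the Lagrange polynomial with the values
$\Phi(z_j)-\kappa_j$, and the equations say that it vanishes.
The system is therefore invertible for small $s$.

Let $\chi^1,\kappa_j^1$ be the terms of first order in $s$, and
$x=\log(z/z_j)$. Since $y_j=z-z_j+2s_jz_jz/(z-z_j)+O(s_j^2)$, condition
(\ref{chi}) continues $\chi^1$ meromorphically to $D_j$, with
\[
\chi^1-\kappa_j^1=2s_jz_jz\,\frac{\Phi(z)-\Phi(z_j)}{(z-z_j)^2}+O(x)
=\frac{2s_j\,\partial\Phi(z_j)}{x}+s_j\,\partial^2\Phi(z_j)+O(x).
\]
As $(z+z_j)/(z-z_j)=2/x+O(x)$, we get
$\chi^1=\sum_ls_l\,\partial\Phi(z_l)(z+z_l)/(z-z_l)$.
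The constant term at $x=0$ gives (\ref{kappa}).
\end{proof}

By uniqueness, the construction respects the reflection.
If $\Phi$, $z_j$, $s_j$ are replaced by $\overline{\Phi(1/\bar z)}$,
$1/\bar z_{j'}$, $\bar s_{j'}$, then $\kappa_j$ is replaced by
$\bar\kappa_{j'}$. Adding a constant to $\Phi$ on $D_j$ only adds this
constant to $\kappa_j$, so the branches of the logarithms below do not
matter. Put
\[
\xi_l=z-z_l+y_l,\qquad X_l=-\frac{\xi_l^2}{4z_lz}.
\]
The function $\xi_l$ has no zero outside $D_l$, and
$\overline{X_l(1/\bar z)}=X_{l'}(z)$ for real parameters.

\begin{lemma}\label{lem4}
In the situation of Lemma \ref{lem2}, let $e_j$ be integers with sum zero,
and
\begin{equation}
\Phi=N\log z+iT(z+1/z)+\sum_{l\ne j}e_l\log X_l\qquad\hbox{on }D_j .
\label{Phi}
\end{equation}
If $s_j^{e_j}\exp\kappa_j[\Phi]$ does not depend on $j$, then
$\mathrm P(N,T)$ holds.
\end{lemma}

\begin{proof}
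The branch $y$ defined at $0$ continues to the exterior of the discs.
There $G/y$ is real on the circle, so by reflection $y$ is also the branch
defined at $\infty$. For a constant $\eta\ne0$, put
\[
\lambda=z^Ne^{iT(z+1/z)/2}\,u,\qquad u=\eta\,e^{\chi/2}\prod_l\xi_l^{e_l}.
\]
The function $u$ is holomorphic and nonzero in the exterior, including $0$
and $\infty$. By (\ref{chi}) and the identity
$\xi_j\,(z-z_j-y_j)=-4s_jz_jz$, the function $\lambda$ extends over $D_j$
as a holomorphic function of $(z,y_j)$. The product of its two values is
\[
\lambda(z,y_j)\,\lambda(z,-y_j)
=\eta^2z^N\,s_j^{e_j}e^{\kappa_j}\prod_lz_l^{e_l}.
\]
One choice of $\eta$ makes this equal to $z^N$ for all $j$.
Then $A=(\lambda+z^N/\lambda)/2$ and $B=(\lambda-z^N/\lambda)/(2y)$ extend
holomorphically to the discs and satisfy (\ref{Pell}).
\end{proof}

\subsection{The defocusing waves}

We prove Theorem \ref{th3}(a). Over one period, the function
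$k+2T\cos k$ decreases by $2\pi\beta$ and then increases by
$2\pi(\beta+1)$. If $\phi$ is slightly above its local minimum, equation
(\ref{disp}) therefore has $2\lceil\beta\rceil+1$ roots $e^{ik}$ on the
circle. For all but finitely many such $\phi$, they are simple and have
$\cos k\ne0$. Select $g+1$ of them, $z_j^0=e^{ik_j^0}$, and take all
$e_j=0$.

For real parameters, the numbers
\[
k_j=-i\kappa_j[\log z],\qquad \Omega_j=\kappa_j[z+1/z]
\]
are real, and $(k,s)$ are local coordinates.
From (\ref{kappa}) and the identity
\[
\left(z_l-\frac1{z_l}-z_j+\frac1{z_j}\right)\frac{z_j+z_l}{z_j-z_l}
=-\left(z_j+\frac1{z_j}+z_l+\frac1{z_l}\right),
\]
one finds
\[
\Omega_j=2\cos k_j\Bigl(1-\sum_{l\ne j}s_l\Bigr)-2\sum_ls_l\cos k_l+O(|s|^2).
\]
Impose the $g+1$ equations
\begin{equation}
k_j+T\Omega_j=k_j^0+2T\cos k_j^0-2T\sum_ls_l\cos k_l^0 .
\label{close}
\end{equation}
The roots being simple, $1-2T\sin k_j^0\ne0$. The implicit function
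theorem gives a real solution $k(s)$, with
\[
(1-2T\sin k_j^0)(k_j-k_j^0)=2T\cos k_j^0\sum_{l\ne j}s_l+O(|s|^2).
\]
The matrix with zeros on the diagonal and ones elsewhere has the
eigenvalues $g$ and $-1$. So $s\mapsto k(s)$ is a local diffeomorphism, and
it maps the set of small $s$ with all $s_j>0$ onto an open set.
Choose such an $s$ for which all the $k_j/(2\pi)$ are rational, and let $N$
be a common denominator.

Lemma \ref{lem2} gives a defocusing solution of genus $g$.
The right sides of (\ref{close}) agree modulo $2\pi$, so Lemma \ref{lem4}
gives $\mathrm P(1,T)$. Since $e^{iNk_j}=1$, it also gives
$\mathrm P(N,0)$. \qed

\subsection{The focusing waves}

We prove Theorem \ref{th3}(b). The function $\rho_0$ has at most two
critical points. Choose a real $\phi$ for which all the roots of
(\ref{disp}) are simple. These roots are symmetric under $z\to1/\bar z$.
At least one lies on the circle, along which $\rho_0$ has modulus one and
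winding number one. Infinitely many lie near $\infty$ by Picard's theorem,
because $\rho_0$ omits the value $0$.
Select $\lfloor(g+1)/2\rfloor$ symmetric pairs off the circle and, if $g$
is even, one root $z_0^0$ on it.

The equations $\exp\kappa_j[\log\rho_0]=e^{i\phi}$ determine $z_j=z_j(s)$
for small $s$, by the implicit function theorem.
By uniqueness, the parameters are real when $s_{j'}=\bar s_j$, which we now
assume. By Lemma \ref{lem4} with all $e_j=0$, these equations will ensure
$\mathrm P(1,T)$.

To obtain $\mathrm P(N,0)$, take $e_j=\sgn\log|z_j^0|$, and put
$K_j(s)=\exp\kappa_j[\Phi]$, where $\Phi$ is (\ref{Phi}) with $T$ replaced
by $0$. The reflection gives $K_{j'}=1/\bar K_j$. By linearity,
\[
\log|K_j|=N\re\kappa_j[\log z]+O(1)
\]
uniformly in $N$ and in small $s$, and
$\re\kappa_j[\log z]=\log|z_j^0|$ at $s=0$.
Fix a small $\varepsilon>0$. For $e_j=1$ we then have $|K_j|\to\infty$ as
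$N\to\infty$, uniformly for $|s_l|\le\varepsilon$.

If $g$ is odd, put $K_*=1$. If $g$ is even, fix $s_0=-\varepsilon$ and put
$K_*=K_0(s)$. In both cases $|K_*|=1$. For all large $N$, the continuous map
\[
(s_j)_{e_j=1}\longmapsto\bigl(K_*/K_j\bigr)_{e_j=1}
\]
sends the closed polydisc of radius $\varepsilon$ into itself.
By Brouwer's theorem it has a fixed point. At this point no $s_j$
vanishes, and $s_jK_j=K_*$ for $e_j=1$.
By reflection, $s_j^{e_j}K_j=K_*$ for every $j$.
Lemma \ref{lem2} gives a bounded solution of genus $g$, and
Lemma \ref{lem4} gives both Pell conditions. \qed

\section{Special limits}

\subsection{The continuum limit}
\label{secCont}

Let $c_2>0$. Equation (\ref{dH}) formally tends to (\ref{cH}) under the
scaling \cite{CC}
\[
\delta=\sigma h^2,\quad \nu=2c_1h^{-2},\quad \mu=6c_2h^{-3},\quad
X=x+c_0t,\quad c_0=6c_2h^{-2}.
\]
Then $c_*=c_0+c_1^2/(3c_2)+O(h^2)$. For a fixed velocity $\hat c=c-c_0$ in
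the frame of $x$, the ratio $c/c_*$ tends to $1$.
For small $h$, the largest defocusing genus is therefore two if
$\hat c<c_1^2/(3c_2)$, and zero if $\hat c>c_1^2/(3c_2)$.
The first value is the genus found in \cite[App.~B]{CC} for (\ref{cH}).
The defocusing waves of genus three and more are specific to the lattice.

In (\ref{pulse1}) and (\ref{pulse2}), replace $(k,a,Y)$ by $(hk,a/h,hY)$.
Up to a carrier of wave number $K=c_1/(3c_2)$, the field $U_n$ tends to
\[
\frac{k\sinh ka}{\cosh k(x-\hat ct)+\cosh ka}-\frac k2\coth ka+iY,
\]
with $\hat c=c_2\left(k^2-\frac32k^2\coth^2ka+3K^2-6Y^2\right)$.
This is the pulse of \cite[Sec.~2]{CC}, with the same velocity.
The constant $-\frac k2\coth ka$ is absent from the formula in the arXiv
version of that paper, and it has to be restored.

\subsection{The long wave limit}

The results also describe all the solitary waves.
Suppose that a sequence of translates of a bounded travelling wave
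converges at each site, at $\tau=0$, to $ae^{ikn}$ with
$1+\sigma|a|^2>0$.
Along a subsequence, the Lax matrices converge to a bounded polynomial
solution of the first equation (\ref{Lax}) for the limit.
The limit has the solution $\diag(1,-1)$ if $a=0$.
If $a\ne0$, it has the solution in $\mathcal W_0$ given by
$G=\epsilon(z-e^{ik})$, $F_n=2\epsilon ae^{ikn}$, $\epsilon^2=-e^{-ik}$.
By Lemma \ref{lem1}(ii), $R$ has at most two roots of odd multiplicity, and
none if $a=0$.

In the defocusing regime this gives $a\ne0$, $N_b=1$ and $g=N_p\le2$.
At any velocity, at most two dark solitons can travel together on a plane
wave.

In the focusing regime with $a=0$, both branches $y$ coincide with one
polynomial, the limit of $G_n$. The function $u$ in (\ref{Pell}) is then
holomorphic on the sphere, hence constant. Consequently
\[
e^{-i\phi}\rho_0-1=2yB\,(A+yB)/z,
\]
and $\mathrm P(1,T)$ holds exactly when $y$ divides $\rho_0-e^{i\phi}$.
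The eigenvalues of a bright solitary wave, i.e.~the roots of $y$, are thus
finitely many roots of (\ref{disp}). A single pair $z=e^{\pm k+i\theta}$
gives $c=c_*\sin\theta\,\sinh k/k$, the velocity of the usual bright
soliton \cite{Narita,CC}.

\section{Conclusion}

The bounded travelling waves of the discrete Hirota equation are exactly
the bounded solutions of finite genus whose curve satisfies (\ref{Pell})
with $N=1$ and $T=c_*/(2c)$.
The elliptic waves of \cite{CC,BS} belong to genus one.
Periodic waves reach the genus $2\lceil\beta\rceil$, and no higher, in the
defocusing regime, and they reach every genus in the focusing regime.

Three questions remain open. In the focusing regime we have not reduced
(\ref{Pell}) to conditions as explicit as (\ref{quant}).
When $1+\delta|U_n|^2<0$, Theorem \ref{th1} holds, but we have not
determined which matrices generate bounded solutions.
Finally, the stability of the new periodic waves has not been examined.

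\section*{Appendix A. From the Lax matrix to the solution}

We prove Proposition \ref{prop}. For generic complex data, a related
reconstruction is given in \cite{GHMT2}.

\textit{One step along the lattice.}
Given $W_n\in\Wg$, define $q_n$ and $q_{n-1}$ by (\ref{recover}). Write
\[
L_n=C_nZ,\qquad C_n=\mat{1}{q_n}{r_n}{1},\qquad Z=\diag(z,1),
\]
and note the identity
\begin{equation}
C_n\mat{1}{0}{-2r_n}{-1}=\mat{1}{-2q_n}{0}{-1}C_n .
\label{step}
\end{equation}
The matrix $ZW_nZ^{-1}$ is polynomial. At $z=0$ it is $G(0)$ times the
lower triangular matrix in (\ref{step}).
If $q_nr_n\ne1$, the matrix $W_{n+1}=L_nW_nL_n^{-1}$ is therefore
polynomial and upper triangular at $0$. It inherits
$z^{g+1}W^\sharp=-W$, so it belongs to $\Wg$.
It has the same $G(0)$, and (\ref{recover}) returns the same $q_n$.

Similarly, if $q_{n-1}r_{n-1}\ne1$, the matrix $C_{n-1}^{-1}W_nC_{n-1}$ is
lower triangular at $0$ by (\ref{step}). Hence
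$W_{n-1}=L_{n-1}^{-1}W_nL_{n-1}$ is polynomial, belongs to $\Wg$, and
returns the same $q_{n-1}$.

For $\sigma=1$ these steps never stop, and by (\ref{circle}) the
coefficients of $W_n$ are bounded in terms of $R$.

\textit{The case $\sigma=-1$.}
Near $0$, write the off-diagonal entries of (\ref{P}) as $P_{12}=f_n^-$ and
$P_{21}=zf_n^+$. Then $f_n^-(0)=q_{n-1}$, $f_n^+(0)=-\bar q_n$, and
\begin{equation}
f_{n+1}^-=\frac{zf_n^-+q_n}{1+\bar q_nzf_n^-},\qquad
f_n^+=\frac{zf_{n+1}^+-\bar q_n}{1-q_nzf_{n+1}^+},\qquad
\frac{G_n}{y}=\frac{1+zf_n^-f_n^+}{1-zf_n^-f_n^+}.
\label{Schur}
\end{equation}
A Schur function is a holomorphic function of modulus at most one in the
unit disc. We claim that the first line of (\ref{positive}) holds for $W_n$
if and only if $f_n^\pm$ extend to Schur functions.

If they do, $W_n/y=P_n\diag(1,-1)P_n^{-1}$ is holomorphic in the disc and
$\re(G_n/y)>0$. Then $y$ is holomorphic there, and it has no zero because
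$W_n$ has none.
Conversely, the first line of (\ref{positive}) gives
$|G_n-y|\le|G_n+y|$ on the closed disc.
On the circle $|F_n|^2=|H_n|^2=|G_n^2-y^2|$, so a zero of $G_n+y$ there
would be a zero of $W_n$. Thus $f_n^\pm$ are continuous on the closed disc,
and on the circle
\begin{equation}
|f_n^\pm|^2=\frac{|G_n-y|}{|G_n+y|}\le1,\qquad
\hbox{strictly if and only if } R/z^{g+1}>0 .
\label{modulus}
\end{equation}
This proves the claim.

Suppose that $|q_n|<1$ for all $n$. Iterate the first relation
(\ref{Schur}) $m$ times, starting from $0$ in place of $f^-_{n-m}$.
The result is a Schur function equal to $f_n^-+O(z^m)$.
By Montel's theorem $f_n^-$ is a Schur function, and likewise $f_n^+$.
If the second line of (\ref{positive}) failed, the $f_n^-$ would be finite
Blaschke products by (\ref{modulus}), with
$\deg f_{n+1}^-=\deg f_n^-+1$ for all $n\in\Z$. This is impossible, so
(\ref{positive}) is necessary.

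Suppose that $W_n$ satisfies (\ref{positive}).
By (\ref{modulus}), $|q_n|<1$ and $|q_{n-1}|<1$, so $W_{n\pm1}$ exist.
By (\ref{Schur}) and the Schwarz lemma, their functions $f^\pm$ are again
Schur functions. Hence (\ref{positive}) propagates to all $n$.
The polynomials $G_n=G_n^*$ have all their roots on the circle and the same
value at $0$. Their coefficients are therefore bounded, and so are those of
$F_n$ by (\ref{circle}).

\textit{The time evolution.}
In both cases $W$ determines a unique bounded sequence $q_n(0)$.
Solve (\ref{AL}) locally in $\ell^\infty$. By Gronwall's inequality,
$\Psi_n(\tau)W\Psi_n(\tau)^{-1}$ stays bounded in $n$, so it stays in $\Wg$
by Lemma \ref{lem1}(iii).
For $\sigma=1$, (\ref{circle}) and (\ref{recover}) bound $|q_n(\tau)|$ in
terms of $R$. For $\sigma=-1$, the flow preserves $|q_n|<1$.
The solution is therefore global and bounded. \qed

\section*{Appendix B. The genus of the earlier periodic waves}

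Suppose that a bounded travelling wave satisfies, at one instant,
\begin{equation}
(1+\sigma|q_n|^2)(\epsilon q_{n+1}+\bar\epsilon q_{n-1})=\Omega q_n,
\qquad|\epsilon|=1,\quad\Omega\hbox{ real}.
\label{three}
\end{equation}
Then $\im(\epsilon q_nr_{n-1})$ is independent of $n$, and substitution
shows that
\[
G_n=\epsilon z^2-\bigl(\Omega+2\re(\epsilon q_nr_{n-1})\bigr)z+\bar\epsilon,
\qquad F_n=2\epsilon q_nz-2\bar\epsilon q_{n-1},
\]
with $H_n=2\epsilon r_{n-1}z^2-2\bar\epsilon r_nz$, solve the first
equation (\ref{Lax}). By Lemma \ref{lem1}(ii), $g\le1$.
The waves of \cite{BS} satisfy (\ref{three}) by construction, since at each
instant they are a standing wave multiplied by $e^{ikn}$.

The wave of \cite{CC} is a plane wave of amplitude $a$ times $f(x)$, where
$x=d\,(n-\tau/T)$ and $f=\cn+ik'\sn/\dn$.
In terms of the quarter periods, $f(x+\mathbf K)=if(x)$ and
$f(x+2i\mathbf K')=-f(x)$, and $f$ has one simple pole modulo these two
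shifts. On the real axis, $\overline{f(x)}=f(-x)$.
If $2d\in\mathbf K\Z$, then (\ref{three}) holds with $\Omega=0$.
Otherwise the poles of $f(x)$, $f(x+d)$ and $f(x-d)$ are distinct, and
(\ref{AL}) forces $\Theta=1+\sigma a^2f(x)f(-x)$ to vanish at the poles of
$f(x\pm d)$.
Thus $\Theta f(x+d)$ has the multipliers of $f$, and at most a double pole,
located at the pole of $f$. Such functions form a space of dimension two,
so $\Theta f(x+d)=b_0f+b_1f'$.
Reflection gives $\Theta f(x-d)=\bar b_0f-\bar b_1f'$, and the elimination
of $f'$ yields (\ref{three}).

The waves of Theorem \ref{th3} with $g\ge2$ therefore belong to neither
family.

\end{document}
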